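# On Low-temperature Dephasing and the Third Law of Thermodynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Golubev, Zaikin and Schön argued that electron-electron interactions dephase electrons even at zero temperature, and that perturbation theory cannot decide the matter. We derive an inequality which is exact in both the interaction and the disorder. For any finite sample attached to ideal leads, at any temperature, the thermally averaged probability of inelastic scattering is at most a universal constant times the entropy of the sample. If this entropy vanishes as $T\to0$, the conductance takes the Landauer form with a unitary scattering matrix, and weak localization is fully coherent. A dephasing rate which survives at $T=0$ therefore requires a residual entropy. We also discuss possible objections and the relation to experiments.

## 1. INTRODUCTION

An electron stops interfering when it leaves a record of its path in other degrees of freedom. A cold conductor has few states available for such a record, so one expects coherence and entropy to be related. Making this precise is difficult, because interacting electrons are entangled with each other even in the ground state.

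The usual measure of coherence in metals is the dephasing time $\tau_\varphi$ extracted from weak localization. In the theory of Altshuler, Aronov and Khmelnitskii it diverges as $T\to0$ [1], but a saturation was seen in experiments [2]. Golubev, Zaikin and Schön (GZS) [3] concluded that the Coulomb interaction produces a finite limit $\tau_{\varphi0}$. Their calculation combines the random phase approximation (RPA) with a saddle-point evaluation of a path integral. They emphasized that a first-order result cannot refute it, since its exponentiation is ambiguous.

Several analyses reach the opposite conclusion. Aleiner, Altshuler and Gershenson worked to first order in the interaction [4]. Von Delft reevaluated the influence functional including recoil [5]. Marquardt, von Delft, Smith and Ambegaokar obtained the Pauli-blocked decay from an approximate solution of a Bethe-Salpeter equation [6]. Kirkpatrick and Belitz gave a Ward-identity argument for $d>2$, which GZS disputed [7].

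Closest in spirit to the present work is Imry's argument, based on detailed balance, that dephasing at $T=0$ needs a degenerate ground state [8]. In solved impurity models, inelastic scattering at the Fermi level is indeed accompanied by a residual entropy [9]. To our knowledge, no general quantitative relation between the two has been published.

Our aim is to establish one. Let $s(\epsilon)$ be the exact elastic scattering matrix of an interacting sample and $S(T)$ its entropy. With $\hbar=k_B=1$, we will show that

$$
\int d\epsilon\,\frac{T}{\epsilon^2+\pi^2T^2}\,\big[1-s^\dagger(\epsilon)s(\epsilon)\big]\;\le\;153\,S(T).
\tag{1}
$$

This matrix inequality holds for every impurity configuration, interaction strength, dimensionality and number of channels. It involves no perturbation theory, RPA or quasiclassical approximation. For samples obeying the third law, $S(T)\to0$, it excludes the saturation found in Ref. [3].

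The paper is organized as follows. We first introduce the model and explain the idea qualitatively. We then derive the inequality and apply it to the conductance. The last two sections deal with objections and with experiments.

## 2. SCATTERING BASICS

We unfold the $N$ channels of the leads, spin included, into chiral lines with unit velocity. The Hamiltonian is

$$
H=H_M-i\sum_a\int dx\,\psi_a^\dagger\partial_x\psi_a+\sum_{a,j}\big[W_{aj}\,\psi_a^\dagger(0)\,d_j+{\rm h.c.}\big],
\tag{2}
$$

with energies measured from the Fermi level. The sample $M$, with electron operators $d_j$, has a finite but arbitrarily large number of states. Its Hamiltonian $H_M$ conserves charge and is otherwise unrestricted. It may describe a disordered lattice with the full Coulomb interaction, a magnetic field, local spins and two-level systems. Only the leads are non-interacting. The whole system is in the equilibrium state $\rho$.

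The fields $\psi_{\rm in}(t)=\psi(-0,t)$ and $\psi_{\rm out}(t)=\psi(+0,t)$ satisfy

$$
\psi_{\rm out}=\psi_{\rm in}-iWd,\qquad
\dot d=i[H_M,d]-\tfrac12W^\dagger Wd-iW^\dagger\psi_{\rm in}.
\tag{3}
$$

We need three of their properties.

**(a)** At $t=0$ the system consists of three separate parts. These are the sample $M$, the incoming half-lines $L$ with operators $\psi_{\rm in}(t>0)$, and the outgoing half-lines $R$ with operators $\psi_{\rm out}(t<0)$.

**(b)** The future output $O$, with operators $\psi_{\rm out}(t>0)$, is a subsystem of $LM$. This follows by integrating the equations of motion.

**(c)** Each of $\psi_{\rm in}$ and $\psi_{\rm out}$, taken alone, is a free Fermi field in equilibrium. Its values at different times are values of $\psi$ at different points at one sufficiently early or late time, so they anticommute canonically. Time evolution only shifts the argument. The equilibrium (KMS) condition then gives the Fermi distribution and Wick's theorem.

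The interaction shows up in mixed correlators such as

$$
s(\epsilon)=\int dt\,e^{i\epsilon t}\big\langle\{\psi_{\rm out}(t),\psi^\dagger_{\rm in}(0)\}\big\rangle=1-iWG^R(\epsilon)W^\dagger ,
\tag{4}
$$

where $G^R$ is the exact retarded Green function of the sample. The matrix $s$ is analytic in the upper half-plane, and $s^\dagger s\le1$ by the Cauchy-Schwarz inequality. The deficit $P=1-s^\dagger s$ is the probability of inelastic scattering [10].

The entropy of an open sample is its excess over that of the bare leads. We use the standard prescription for impurities [11]: take the entropy of the region $|x|<\ell$, including $M$, subtract that of free chiral segments of length $2\ell$, and let $\ell\to\infty$.

By the equations of motion, this region has the same operators as the sample at time $-\ell$ together with $\psi_{\rm in}(t)$, $|t|<\ell$. It also has the same operators as the sample at time $\ell$ together with $\psi_{\rm out}(t)$, $|t|<\ell$. By (c), either set of fields has the entropy of the free segments. Stationarity therefore gives

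$$
S=S(M|L)=S(M|R),\qquad S(M|A)\equiv S(MA)-S(A).
\tag{5}
$$

A similar change of time slice underlies the entropic $g$-theorem [12]. A mismatch of short-distance cutoffs could only add a $T$-independent constant to Eq. (5). This constant is zero, since all three quantities tend to $\ln\dim M$ as $T\to\infty$.

The conditional entropies themselves are finite, being monotone limits over finite sets of lead modes. The derivation below uses $S$ only through Eq. (5).

The qualitative idea is as follows. Consider a fermion mode which has just left the sample. By (c), its thermal correlation with the future output is that of free electrons. By (b), this correlation must already be present in $LM$. If $S$ is small, $M$ adds little to what $L$ knows, so the mode must be almost equally well correlated with the future *input*.

However, one-particle correlations in the input decay as $e^{-\pi Tt}$, and three-particle correlations as $e^{-3\pi Tt}$. The required correlation is possible only if the outgoing electron was essentially one incoming electron. The next section turns this picture into a derivation.

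## 3. INTERACTION EFFECTS: EXACT BOUND

Let $X$ be a Hermitian operator with $X^2=1$ and $\langle X\rangle=0$. Then

$$
\rho_\theta=\rho^{1/2}(1+\theta X)\rho^{1/2}
$$

is a density matrix for $|\theta|\le1$. The average of an operator $B$ changes by $\theta(X,B)$, where $(X,B)={\rm tr}\,\rho^{1/2}X\rho^{1/2}B$.

The sensitivity of a subsystem $A$ to $\theta$ is measured by the Kubo-Mori information

$$
F_A=-\frac{d^2S(A)}{d\theta^2}\bigg|_{\theta=0}
=\int_0^\infty\frac{d\nu}{1+\nu}\,\sup_{B\in A}\frac{|(X,B)|^2}{\langle B^\dagger B\rangle+\nu\langle BB^\dagger\rangle}.
\tag{6}
$$

For finite $A$, both expressions equal $\sum_{ij}|(\partial_\theta\rho_A)_{ij}|^2\ln(p_i/p_j)/(p_i-p_j)$, where $p_i$ are the eigenvalues of $\rho_A$. For infinite $A$ the last expression serves as the definition. It shows that $F_A$ grows with $A$ and is the limit of its values on finite sets of modes.

*First*, we show that

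$$
F_{LM}-F_L\le4S.
\tag{7}
$$

Keep finitely many modes in $L$ and $R$, and represent the fermions as a tensor product in the Jordan-Wigner order $L,M,R$. Put $\phi(\theta)=-S(M|L)_\theta$, so that $\phi''(0)=F_{LM}-F_L$. Up to a constant, $\phi$ is the relative entropy of $\sigma=\rho_{\theta,LM}$ and $\omega=\rho_{\theta,L}\otimes1/\dim M$. It has the representation [13]

$$
{\rm tr}\,\sigma(\ln\sigma-\ln\omega)=\int_0^\infty\frac{d\nu}{(1+\nu)^2}\,\big\langle\sigma-\omega,\;{\cal A}^{-1}(\sigma-\omega)\big\rangle ,
\tag{8}
$$

where ${\cal A}Y=\omega Y+\nu Y\sigma$ and $\langle Y,Z\rangle={\rm tr}\,Y^\dagger Z$.

Both $\sigma-\omega=a_0+\theta a_1$ and ${\cal A}={\cal A}_0+\theta{\cal A}_1$ are linear in $\theta$, and ${\cal A}>0$ for $|\theta|<1$. With $Y=a_1-{\cal A}_1{\cal A}_0^{-1}a_0$ we have $\sigma-\omega={\cal A}{\cal A}_0^{-1}a_0+\theta Y$. Hence the scalar product in Eq. (8) is a linear function of $\theta$ plus

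$$
\theta^2\big\langle Y,({\cal A}_0+\theta{\cal A}_1)^{-1}Y\big\rangle .
$$

Using $({\cal A}_0+\theta{\cal A}_1)^{-1}+({\cal A}_0-\theta{\cal A}_1)^{-1}\ge2{\cal A}_0^{-1}$ and letting $\theta\to1$, we find

$$
\phi''(0)\le\phi(1)+\phi(-1)-2\phi(0).
\tag{9}
$$

This is an instance of the operator convexity along lines used in convex optimization [14].

Strong subadditivity [15], in the form $S(M|L)+S(M|R)\ge0$, gives $\phi(\pm1)\le S(M|R)_{\pm1}$. The conditional entropy is concave, so $S(M|R)_1+S(M|R)_{-1}\le2S(M|R)_0$. The right-hand side of Eq. (9) is therefore at most $2S(M|R)_0+2S(M|L)_0$.

At $\theta=0$ the state commutes with fermion parity, so the Jordan-Wigner strings do not affect these entropies. Increasing the sets of modes and using Eq. (5), we obtain Eq. (7).

*Second*, we evaluate $F_L$. We use units with $\pi T=1$ and write $\psi_a=(\gamma_{2a-1}+i\gamma_{2a})/2$. By (c), each Hermitian component of either field satisfies

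$$
\langle\gamma(t)\gamma(t')\rangle=\frac1{i\pi\sinh(t-t'-i0)},\qquad
(\gamma(t),\gamma(t'))=\frac1{\pi\cosh(t-t')}.
\tag{10}
$$

We choose

$$
X=\int_{-\infty}^0dt\,f(t)\;{\bf v}\cdot\boldsymbol\gamma_{\rm out}(t),
$$

with a real unit vector ${\bf v}$ and a real normalized function $f$. This operator has the required properties.

Now expand $X$ in thermally Wick-ordered products of incoming fields, with channel indices implied:

$$
X=\sum_{n\ {\rm odd}}X_n+X_\perp,\qquad
X_n=\frac1{\sqrt{n!}}\int d^nt\;h_n\,{:}\gamma_{\rm in}(t_1)\cdots\gamma_{\rm in}(t_n){:}\,.
\tag{11}
$$

This is an orthogonal decomposition, valid at any coupling, and $\sum_n\langle X_n^2\rangle\le1$. We do not assume that the incoming fields are complete. The remainder $X_\perp$ is orthogonal to all their products at all times, and so it drops out of $(X,B)$ for $B\in L$.

The kernel $h_n$ is proportional to the average of $n$ nested (anti)commutators of $X$ with $\gamma_{\rm in}$. By (a), it vanishes unless all $t_i<0$. In operator language, $\sum_nX_n$ is the conditional expectation of $X$ onto the incoming fields. It anticommutes with the fields in $L$, and by free-fermion duality it is a limit of polynomials in the past incoming fields [16].

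The correlators (10) become simple in the variables

$$
\zeta=\ln(e^{2t}-1)\quad(t>0),\qquad \xi=\ln(e^{2t}+1)\quad(t<0),
$$

with all functions rescaled so as to preserve their $L^2$ norms. The variable $\zeta$ is the modular coordinate of a thermal half-line [17] and covers the real axis, while $0<\xi<\ln2$. One finds

$$
\langle\gamma(\zeta)\gamma(\zeta')\rangle=\frac1{2\pi i\sinh\frac{\zeta-\zeta'-i0}2},\qquad
(\gamma(\xi),\gamma(\zeta))=\frac1{2\pi\cosh\frac{\zeta-\xi}2}.
$$

Their Fourier transforms are $1+\tanh\pi k$ and $1/\cosh\pi k$.

Let $p_\pm=\prod_{i=1}^n(1\pm\tanh\pi k_i)$. On the $n$-particle kernel of $B$, the two quadratic forms in the denominator of Eq. (6) act as multiplication by $p_+$ and $p_-$. The pairing $(X,B)$ carries the factor $\sqrt{p_+p_-}$. Different $n$ do not mix. Taking the supremum and integrating over $\nu$, we get

$$
F_L=\sum_n\int\frac{d^nk}{(2\pi)^n}\,|h_n(k)|^2\;p_+p_-\,\frac{\ln(p_+/p_-)}{p_+-p_-},
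\tag{12}
$$

where $h_n(k)$ is the Fourier transform with respect to the $\xi_i$.

For $n=1$ the weight in Eq. (12) is $2\pi k/\sinh2\pi k$. This term equals $\langle h_1,Kh_1\rangle$, where $K$ is the positive operator with kernel

$$
K(\xi,\xi')=\frac1{8\cosh^2[(\xi-\xi')/4]},\qquad0<\xi,\xi'<\ln2 .
\tag{13}
$$

The same calculation applies to the subsystem $O$. Since $X$ is linear in the outgoing field, it gives $F_O=\langle f,Kf\rangle$.

*Third*, we bound the terms with $n\ge3$. The logarithmic mean exceeds the geometric mean, so the weight in Eq. (12) is at most $\sqrt{p_+p_-}$. The $n$th term is therefore at most $\langle h_n,C^{\otimes n}h_n\rangle$. Here $C=1/\cosh\pi k$ has the kernel $1/[\pi(b+b')]$ in the variable $b=e^\xi$.

The norm of $X_n$ can be written in the modular coordinate $\ln z$ of the past half-line, where $z=e^{-2t}-1=(2-b)/(b-1)$. Since $X_n$ is Hermitian, the weight in this coordinate is $(p_++p_-)/2\ge\sqrt{p_+p_-}$. Thus

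$$
\langle X_n^2\rangle\ge\langle h_n,\tilde C^{\otimes n}h_n\rangle,
$$

where $\tilde C$ has the kernel $1/[\pi(z+z')]$ in the variable $z$.

To compare the two operators, put

$$
r=\frac{b-\sqrt2}{b+\sqrt2},\qquad|r|<q\equiv3-2\sqrt2 .
$$

Then $b\propto(1+r)/(1-r)$ and $z\propto(q-r)/(q+r)$, and the kernels become

$$
C=\frac1\pi\sum_{j\ge0}(rr')^j,\qquad
\tilde C=\frac1\pi\sum_{j\ge0}q^{-2j-1}(rr')^j .
\tag{14}
$$

Every term is a positive operator, so $C\le q\tilde C$ and $C^{\otimes n}\le q^n\tilde C^{\otimes n}$. The $n$th term of Eq. (12) is consequently at most $q^n\langle X_n^2\rangle$. This is an explicit version of the nuclearity estimates of conformal field theory [18].

*Finally*, we take $f$ to be the leading eigenfunction of $K$, with eigenvalue $\Lambda$. Because $\tanh(\frac14\ln2)=q$, the kernel (13) lies between $(1-q^2)/8$ and $1/8$. A constant trial function gives

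$$
\Lambda\ge\tfrac18(1-q^2)\ln2>0.084 .
$$

The trace of $K$ is $\frac18\ln2$. All other eigenvalues are therefore at most $\frac18q^2\ln2$, which is less than $q^3<0.0051$.

The one-particle kernel is $h_1(t)=\frac12\langle\{X,\boldsymbol\gamma_{\rm in}(t)\}\rangle$. By Eq. (4), its component along $f$ is the vector ${\bf a}={\bf v}^T\bar s$, where the matrix

$$
\bar s=\int d\epsilon\,w(\epsilon)s(\epsilon),\qquad
w(\epsilon)=\frac1{2\pi}\Big|\int dt\,e^{i\epsilon t}f(t)\Big|^2
$$

is written in its real $2N\times2N$ form. The weight $w$ is normalized and independent of the sample.

Collecting these estimates and using (b), we have

$$
F_L\le\Lambda|{\bf a}|^2+q^3(1-|{\bf a}|^2),\qquad F_{LM}\ge F_O=\Lambda .
$$

Equation (7) now gives $(\Lambda-q^3)(1-|{\bf a}|^2)\le4S$ for every ${\bf v}$. This bounds all singular values of the square matrix $\bar s$. Since $4/0.0789<51$,

$$
\boxed{\;\int d\epsilon\,w(\epsilon)P(\epsilon)\;\le\;1-\bar s^\dagger\bar s\;\le\;51\,S(T)\;}
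\tag{15}
$$

where the first inequality is just $\int w\,(s-\bar s)^\dagger(s-\bar s)\,d\epsilon\ge0$.

It remains to replace $w$ by an elementary function. In the variable $\xi$ the eigenfunction is a positive function $m(\xi)$, whose maximum obeys $m_0\ge(\ln2)^{-1/2}$. The eigenvalue equation gives $m\ge(1-q^2)m_0$ and $|m'|\le qm/2$.

In the original variable, $f=e^t\varphi(t)$, with $\varphi=m\varphi_0$ and $\varphi_0=[2/(1+e^{2t})]^{1/2}$. Here $\dot\varphi=(m-2m')\dot\varphi_0$, and

$$
\int_{-\infty}^0e^t|\dot\varphi_0|\,dt=\sqrt2\ln(1+\sqrt2)-1<0.247 .
$$

An integration by parts yields

$$
\Big|(1+i\epsilon)\int dt\,e^{i\epsilon t}f\Big|\ge m_0\big[1-q^2-0.247(1+q)\big]>\sqrt{2/3}.
$$

Thus $w\ge1/[3\pi(1+\epsilon^2)]$. Restoring the units and using $P\ge0$, we arrive at Eq. (1).

## 4. CONDUCTANCE AND WEAK LOCALIZATION

The conductance is a two-particle quantity, so we must also control the vertex corrections. Write $\bar s=u|\bar s|$ with a unitary matrix $u$, and define

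$$
\Delta(\epsilon)=2-u^\dagger s-s^\dagger u=P+(s-u)^\dagger(s-u).
$$

Then $0\le\Delta\le4$, and Eq. (15) gives $\int w\,\Delta\,d\epsilon=2(1-|\bar s|)\le102\,S$. Hence

$$
\int d\epsilon\,\frac{T\,\Delta(\epsilon)}{\epsilon^2+\pi^2T^2}\le306\,S .
\tag{16}
$$

Consider any sequence of samples and temperatures with fixed $N$ and $S\to0$, again in units $\pi T=1$. Put $\chi=u^\dagger\psi_{\rm out}$ and $\eta=\chi-\psi_{\rm in}$. The matrix $\Delta$ is the spectral density of $\langle\{\eta,\eta^\dagger\}\rangle$. For any fixed test function $g$, the smeared fields $\eta(g)$ and $\eta^\dagger(g)$ therefore tend to zero in the norm $\|B\|_\rho=\langle B^\dagger B\rangle^{1/2}$.

For bilinears, with $g_1$ and $g_2$ of compact support,

$$
\chi^\dagger(g_1)\chi(g_2)-\psi_{\rm in}^\dagger(g_1)\psi_{\rm in}(g_2)=\chi^\dagger(g_1)\eta(g_2)+\eta^\dagger(g_1)\psi_{\rm in}(g_2).
$$

The first term on the right tends to zero because smeared Fermi fields are bounded.

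In the second term we may replace $g_2$ by a function supported later than $g_1$, with an arbitrarily small error that does not depend on the sample. This is the Reeh-Schlieder property of the free field. Indeed, a function orthogonal to all such functions, multiplied by the Fermi distribution, would lie in a Hardy class and decay exponentially on a half-axis, so it must vanish. After the replacement the two factors anticommute, and this term also tends to zero.

Let $\Pi_\alpha$ project onto the channels of lead $\alpha$. The smeared current $J_\alpha={:}\psi^\dagger\Pi_\alpha\psi{:}$ is a $\|\cdot\|_\rho$ limit of finite sums of such bilinears, with their averages subtracted. By (c), the approximation error is the same for $\chi$ and $\psi_{\rm in}$ and is independent of the sample. Hence $J^{\rm out}_\alpha$ can be replaced by ${:}\psi_{\rm in}^\dagger u^\dagger\Pi_\alpha u\psi_{\rm in}{:}$ in the Kubo formula

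$$
G(\omega)=\frac{e^2}{\omega}\int dt\,e^{i\omega t}\big\langle[J_2^{\rm out}(t),J_1^{\rm in}(0)]\big\rangle .
$$

The function $G$ is analytic in the upper half-plane by (a). It is bounded by $Ne^2/2\pi$, by (c) and the Cauchy-Schwarz inequality. Convergence after smearing thus implies

$$
G(\omega)-\frac{e^2}{2\pi}\,{\rm tr}\big(\Pi_2u\Pi_1u^\dagger\big)\to0\qquad(S\to0)
\tag{17}
$$

for every fixed $\omega/T$ in the upper half-plane, however small. This is the Landauer formula of coherent electrons, with all vertex corrections included. We make no claim about taking $\omega\to0$ first at fixed $T>0$.

If $S\le\gamma_0T$, as in an ordinary metal, we can also set $T=0$ first. Divide Eq. (16) by $T$ and take a sequence $T\to0$ along which $u$ and the state converge. In the resulting ground state, $\int d\epsilon\,\Delta/\epsilon^2\le306\gamma_0$.

The Poisson formula for the harmonic function $\Delta$ now shows that $s(iy)\to u$ as $y\to0$. It also shows that the Wigner-Smith delay matrix $Q=\lim_{y\to0}\Delta(iy)/2y$ is finite, with

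$$
\int d\epsilon\,\frac{P(\epsilon)}{\epsilon^2}\le\int d\epsilon\,\frac{\Delta(\epsilon)}{\epsilon^2}=2\pi Q\le306\,\gamma_0\qquad(T=0).
\tag{18}
$$

This sum rule, of the Bode-Fano type, forbids a nonzero limit of $P$ at the Fermi level. The argument leading to Eq. (17) can now be repeated with $|\omega|$ as the unit of energy. It shows that the dc conductance $G(i0)$ at $T=0$ has exactly the Landauer form.

To exhibit weak localization, take a sample with time-reversal and spin-rotation symmetry, and leads with $n_1$ and $n_2$ orbital channels. The orbital matrices $s$, $\bar s$ and $u$ are then symmetric. Let the channels be mixed at random, $s\to UsU^T$ with uniformly distributed unitary $U$, as for a chaotic cavity with ideal contacts. This leaves $S$ unchanged and places $u$ in the circular orthogonal ensemble. Equation (17) and the standard average [19] give

$$
\langle G\rangle\to\frac{e^2}{\pi}\left[\frac{n_1n_2}{n_1+n_2}-\frac{n_1n_2}{(n_1+n_2)(n_1+n_2+1)}\right].
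\tag{19}
$$

The second term is the *full* weak localization correction, at any interaction strength. A finite $\tau_{\varphi0}$ would reduce it by the average of $e^{-t/\tau_{\varphi0}}$ over the time $t$ spent in the sample.

## 5. DISCUSSION

We now examine several objections, some of which were raised in Ref. [3] against earlier arguments.

**Zero-point noise adds a positive imaginary part to the action.**

Our derivation neither splits the action nor discards high frequencies, so Eq. (15) includes these fluctuations.

Within RPA they contribute $\frac T2\sum_m{\rm tr}\ln[1+V\chi_0(i\omega_m)]$ to the free energy, where $V$ is the interaction and $\chi_0$ the polarizability. In an open metallic sample $\chi_0(i\omega)-\chi_0(0)=O(|\omega|)$, and the resulting entropy is linear in $T$. This prediction of RPA and a finite $\tau_{\varphi0}$ cannot both hold for the Hamiltonian (2). Our argument does not locate the responsible step in Ref. [3]; Ref. [5] attributes the saturation to the neglect of recoil in the Pauli factors.

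**Electrons remain entangled in the ground state.**

They do, and the reduced density matrix of the sample generally has a positive entropy at $T=0$. Equation (15) contains the conditional entropy (5) instead. For a non-interacting resonant level, for example, the former tends to $\ln2$ and the latter to zero.

**Quasiparticles need not exist.**

We have not used them. Wick's theorem was applied only to the incoming and outgoing fields separately, where it is exact. The term $X_\perp$ in Eq. (11) even allows an outgoing electron to have no overlap with any finite number of incoming particles.

**The third law can fail.**

It fails for a two-channel Kondo impurity, where $S\to\frac12\ln2$ and $P\to1$ [9]. The condition $S\to0$ in Section 4 therefore cannot be dropped, and we do not claim to have proved it for every disordered metal.

The inequality (15) needs no such condition. It shows that any mechanism which leaves an inelastic probability $P_0$ at energies $\epsilon\sim T\to0$ must also leave an entropy of at least $P_0/51$.

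**A large sample has a large entropy.**

This is the main limitation of Eq. (15), and it is unavoidable for a general sample. Let one conserved spin shift $N$ resonant levels of half-width $\Gamma$ by $\pm\Gamma$. Its two states give $s(0)=\pm i$, which average to zero. Then $P=1$ in all channels although $S\to\ln2$, so $S$ cannot be replaced by $S/N$.

The linear dependence on $S$ in the second inequality of Eq. (15) is also optimal. A single resonant level with $\Gamma\gg T$ has $S\simeq\pi T/3\Gamma$ and $1-|\bar s|^2\simeq6\,m^2(\ln2)\,S>8S$. The best constant thus lies between 8 and 51.

The limitation does not affect the test of Ref. [3], whose rate is predicted to persist down to $T=0$. Moreover, the trace of Eq. (18) is extensive. Define the inelastic rate per unit dwell time by $1/\tau_{\rm in}(\epsilon)={\rm tr}\,P(\epsilon)/{\rm tr}\,Q$. Then at $T=0$

$$
\int\frac{d\epsilon}{\epsilon^2\,\tau_{\rm in}(\epsilon)}\le2\pi ,
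\tag{20}
$$

and neither the sample size nor the level spacing appears.

## 6. EXPERIMENT

A metallic sample with level spacing $\delta$, counting both spins, has $S\simeq\pi^2T/3\delta$. Equation (15) becomes restrictive below $T\approx\delta/170$. The wires of Ref. [2] were measured far above this scale, so the inequality does not constrain their observed plateaus. It shows that such a plateau cannot continue to $T=0$ without a residual entropy. This is consistent with the later finding that very dilute magnetic impurities, which keep their entropy until they are screened, can produce an apparent saturation [20].

Quantum dots are better suited for a direct test. Their level spacings are large, and entropy changes can be measured through a Maxwell relation [21]. Devices can also be tuned through a two-channel Kondo point [22]. Equation (15) predicts that, as detuning removes the entropy, elastic scattering must be restored in every channel, with a remaining inelastic probability at most linear in $S$.
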